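\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bS}{{\bf S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

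\begin{document}

\title[Hyperbolic distance on noncommutative domains]
{The hyperbolic distance on noncommutative domains and disconnected Harnack parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu expressed the hyperbolic distance $\delta$ between two row contractions
$A,B$ through the norm of an operator $L_{B,A}$ which intertwines their minimal
isometric dilations. We give a formula which involves no dilation:
$\|L_{B,A}\|$ is the infimum of all $c>1$ such that
$$
\frac1{c^2-1}\begin{bmatrix} c^2B-A& c(B-A)Y\\ cY^{-1}(A-B)& Y^{-1}(c^2A-B)Y\end{bmatrix}
$$
is a row contraction for some positive invertible operator $Y$. This formula and
a version of Popescu's hold on every bounded noncommutative domain defined by
polynomial inequalities, and in particular for the completely contractive
representations of any unital operator algebra. We deduce a Schwarz-Pick lemma
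on all these domains. It holds on the closed ball for every contractive free
holomorphic function, with no assumption on boundary behavior.

Finally, we show that $\delta$ has no infinitesimal form. There is a Harnack part
in which every neighborhood of a certain point meets continuum many connected
components, and on the open ball over a separable infinite dimensional space
$\delta$ is not bi-Lipschitz equivalent to any length metric.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B(\cH)$ be the algebra of bounded operators on a Hilbert space $\cH$. We
write $[B(\cH)^n]_1^-$ for the set of row contractions, that is, the $n$-tuples
with $\|X_1X_1^*+\cdots+X_nX_n^*\|\le1$, and $[B(\cH)^n]_1$ for the set of strict
ones. Extending work of I.~Suciu \cite{Su1}, \cite{Su2}, Foia\c s \cite{Fo}, and
Suciu--Valu\c sescu \cite{SV} on single contractions, Popescu \cite{Po1}
introduced the following preorder. One writes $A\prec_c B$ (\emph{Harnack
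domination}) if
$$
\re p(A)\le c^2\re p(B)
$$
for every matrix-valued noncommutative polynomial $p$ whose real part is positive
at all row contractions, and $A\sim_c B$ if also $B\prec_c A$. The index is
dropped when the constant is unspecified. The equivalence classes are the
\emph{Harnack parts}, and each of them carries the \emph{hyperbolic metric}
$$
\delta(A,B):=\ln\inf\{c\ge1:\ A\sim_cB\}.
$$

In \cite{Po2}, Popescu proved that $A\prec_cB$ exactly when the identity of $\cH$
extends to an operator $L_{B,A}$ of norm at most $c$ which intertwines the
minimal isometric dilations of $B$ and $A$. This gives
\begin{equation}\label{old}
\delta(A,B)=\ln\max\{\|L_{B,A}\|,\|L_{B,A}^{-1}\|\}.
\end{equation}
He also computed $\|L_{B,A}\|$ as a supremum of norms of operators on the tensor
product of $\cH$ with the full Fock space, and showed that contractive free
holomorphic functions do not increase $\|L_{B,A}\|$ at scalar points. A
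Schwarz-Pick lemma for $\delta$ on the whole open ball is in \cite{Po1}, and one
on the closed ball, for functions in the noncommutative disc algebra, is in
\cite{Po3}. For the case $n=1$ see also \cite{AST}, \cite{KSS}, \cite{Su3},
\cite{BST}, and \cite{BS}.

The formulas above rely on the uniqueness of the minimal isometric dilation and
on the Poisson kernel of the ball. The introduction of \cite{Po1} asks whether the
theory extends to the balls of Harris's $J^*$-algebras, to the operator balls of
Phillips, and to the noncommutative domains of \cite{Po5}. Polyballs were treated
in \cite{Po4}, with a different class of test functions. Here we keep the
definition above and develop the theory on a class of domains which covers all
three cases.

In Section 1 we characterize Harnack domination on any bounded domain $\bD^-$
defined by polynomial inequalities. For $c>1$ and an invertible $Y\in B(\cH)$, put
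\begin{equation}\label{T}
T_{c,Y}(A,B):=\frac1{c^2-1}
\begin{bmatrix} c^2B-A& c(B-A)Y\\ cY^{-1}(A-B)& Y^{-1}(c^2A-B)Y\end{bmatrix},
\end{equation}
the operations being performed in each coordinate. We prove that
\begin{equation}\label{new}
\inf\{c:\ A\prec_cB\}=\inf\{c>1:\ T_{c,Y}(A,B)\in\bD^-\text{ for some positive invertible }Y\}.
\end{equation}
On the ball the left side is $\|L_{B,A}\|$. Thus \eqref{new} replaces the dilation
spaces by $\cH\oplus\cH$. For tuples of $d\times d$ matrices it makes
$\|L_{B,A}\|^2$ the value of a semidefinite program in $d^2+1$ real unknowns.

In Section 2 we extend \eqref{old} to all these domains. We also show that
$\delta$ is complete on every Harnack part and identify its topology on the open
domain.

Section 3 contains the Schwarz-Pick lemma. It holds for every map between two
domains which respects intertwinings, and only the values of the map on $\cH$ and
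$\cH\oplus\cH$ are used. In particular, let $F$ be any contractive free
holomorphic function on the open ball, let $A\prec B$ be points of the closed
ball, and let $(A',B')$ be any weak cluster point of $(F(rA),F(rB))$ as $r\to1$.
Then
$$
\|L_{B',A'}\|\le\|L_{B,A}\|.
$$

Formula \eqref{new} resembles a description of the Poincar\'e distance, and one
would like to go further: to remove $Y$, or at least to obtain $\delta$, up to a
constant, by integrating an infinitesimal metric. In Section 4 we prove that
neither is possible. We construct a Harnack part which is not convex and in which
every ball about a certain point meets continuum many connected components. We
deduce that, for any $\eta,R>0$, there are two strictly contractive matrices at
distance less than $\eta$ which lie in no connected set of diameter at most $R$.
As far as we know, no disconnected Harnack part was known before, even for $n=1$.

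Several ingredients come from earlier work. Relating Harnack domination to
intertwiners of dilations is Suciu's idea, and our use of Arveson's extension
theorem for this purpose follows \cite[Theorem 1.3]{Po1}. The operator inequality
in Section 1 is of Kalman--Yakubovich--Popov type (see, e.g., \cite{Ar}).
Measuring hyperbolic distance by $2\times2$ matrices is an idea of Agler
\cite{Ag}, and for $Y=I$ the matrix \eqref{T} is unitarily equivalent to the
triangular matrix of Belinschi and Vinnikov \cite{BV}.

\section{Harnack domination on noncommutative domains}

In this section we characterize Harnack domination by intertwining operators, by
a linear operator inequality, and by the matrices \eqref{T}. For the theorems of
Arveson and Stinespring we refer to \cite{Pa}.

Fix an arbitrary set of noncommuting indeterminates $x_i$. A \emph{polynomial} is
a finite matrix over the unital free algebra which they generate. Let $\cQ$ be a
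family of polynomials. For a tuple $X=(X_i)$ in $B(\cH)$ set
$\nu(X):=\sup_{Q\in\cQ}\|Q(X)\|$, and define
$$
\bD(\cH):=\{X:\ \nu(X)<1\},\qquad \bD^-(\cH):=\{X:\ \nu(X)\le1\}.
$$
The elements of the sets $\bD^-(\cH)$ are called \emph{points}. We always assume
that each coordinate $X_i$ is bounded uniformly over all points. Direct sums of
points, and restrictions of points to invariant subspaces, are again points. We
write $\|p\|$ for the supremum of $\|p(X)\|$ over all points, and $\re p\ge0$ if
$p$ is square and $\re p(X)\geq0$ at all points. The relations $\prec_c$ and
$\sim_c$ on $\bD^-(\cH)$ are defined as in the introduction. We put
$$
\ell(A,B):=\inf\{c\ge1:\ A\prec_cB\},\qquad
\delta(A,B):=\ln\max\{\ell(A,B),\ell(B,A)\},
$$
with $\inf\emptyset=\infty$. A finite infimum is clearly attained.

Here are the main examples. A relation $q=0$ is imposed by putting all multiples
of $q$ in $\cQ$.
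\begin{enumerate}
\item[(a)] The single row $Q=[x_1\,\cdots\,x_n]$ gives $[B(\cH)^n]_1^-$. In this
case $\ell(A,B)=\|L_{B,A}\|$ whenever $A\prec B$, by \cite[Corollary 1.3]{Po2}.
The single matrix $Q=[x_{ij}]$ gives the ball of $B(\cH^{(q)},\cH^{(p)})$.
\item[(b)] The finite rows $[\sqrt{a_\alpha}\,x_\alpha]_{1\le|\alpha|\le N}$ give
the domains $\sum_\alpha a_\alpha X_\alpha X_\alpha^*\le I$ of \cite{Po5}.
\item[(c)] Let $E$ be an operator space, for instance a $J^*$-algebra. Index the
indeterminates by $E^*$, impose linearity, and add the unit balls of the spaces
$M_m(E^*)$. The points are the complete contractions $E^*\to B(\cH)$. They include
the closed ball of $B(\cH)\otimes_{\min}E$, on which $\nu$ is the norm.
\item[(d)] In the same way, imposing also the algebraic relations, one obtains the
unital completely contractive representations of any unital operator algebra.
\end{enumerate}

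Let $\widehat X$ be a direct sum of points so large that $\|p(\widehat X)\|=\|p\|$
for every $p$. Let $\cC$ be the unital $C^*$-algebra generated by $\widehat X$,
and let $\cS\subset\cC$ be the operator system of all
$p(\widehat X)+q(\widehat X)^*$ with $p,q$ scalar polynomials. For each point $A$,
the unital complete contraction $p(\widehat X)\mapsto p(A)$ extends to a
completely positive map $\phi_A$ on $\cS$. Hence $\re p\geq 0$ if and only if
$\re p(\widehat X)\ge0$. Since every self-adjoint matrix over $\cS$ has the form
$\re p(\widehat X)$,
\begin{equation}\label{cp}
A\prec_cB\quad\Longleftrightarrow\quad c^2\phi_B-\phi_A\text{ is completely positive.}
\end{equation}

A \emph{dilation} of $A\in\bD^-(\cH)$ is a point $V$ on a space $\cK_A\supseteq\cH$
such that $P_\cH p(V)|_\cH=p(A)$ for all scalar polynomials $p$. An
\emph{intertwiner from $B$ to $A$} is a bounded operator $L:\cK_B\to\cK_A$,
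between the spaces of some dilations $W$ of $B$ and $V$ of $A$, such that
$$
L|_\cH=I_\cH,\qquad LW_i=V_iL,\qquad LW_i^*=V_i^*L\quad\text{for all }i.
$$

From now on, operators act diagonally on direct sums of copies of their spaces.
For $c>1$ and invertible $Y$, the operator
$$
\Sigma_{c,Y}:=\frac1{\sqrt{c^2-1}}\begin{bmatrix}c^2I&cY\\ I&cY\end{bmatrix}
$$
on $\cH^{(2)}:=\cH\oplus\cH$ is invertible, and multiplying out gives
\begin{equation}\label{sim}
\Sigma_{c,Y}\,T_{c,Y}(A,B)=(B\oplus A)\,\Sigma_{c,Y}.
\end{equation}
Consequently, up to the canonical shuffle,
\begin{equation}\label{calc}
p\big(T_{c,Y}(A,B)\big)=T_{c,Y}\big(p(A),p(B)\big)
\end{equation}
for every polynomial $p$. We call a positive operator $G\in B(\cH^{(2)})$ a
\emph{weight} for $(A,B)$ if
$$
Q(B\oplus A)\,G\,Q(B\oplus A)^*\le G,\qquad Q\in\cQ.
$$
The weights form a convex cone which contains $I$. For $P=P^*\in B(\cH)$ put
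$$
G_c(P):=\begin{bmatrix}P+c^2I&P\\ P&P-I\end{bmatrix}.
$$

\begin{lemma}\label{weight}
Let $A,B\in\bD^-(\cH)$ and $b>a\ge1$. If $G_a(P)$ is a weight for $(A,B)$, then
$T_{b,Y}(A,B)\in\bD^-(\cH^{(2)})$ for some positive invertible $Y$. If
$A,B\in\bD(\cH)$, one can have $T_{b,Y}(A,B)\in\bD(\cH^{(2)})$.
\end{lemma}

\begin{proof}
Put $\epsilon:=(b^2-a^2)/(b^2+1)$ and $P':=P/(1-\epsilon)$. Then
$$
G:=(1-\epsilon)^{-1}\big(G_a(P)+\epsilon I\big)=G_b(P')
$$
is an invertible weight. With $N:=(1-b^{-2})P'-I$ we have
$$
\langle G(h,-b^2h),(h,-b^2h)\rangle=b^2(b^2-1)\langle Nh,h\rangle,\qquad h\in\cH,
$$
so $N$ is positive and invertible. Let $Y:=N^{1/2}$ and $\Sigma:=\Sigma_{b,Y}$.
Since $P'=b^2(I+Y^2)/(b^2-1)$, we get $G=\Sigma\Sigma^*$. By \eqref{sim}, the
tuples $T:=T_{b,Y}(A,B)$ and $Z:=B\oplus A$ satisfy
$$
Q(T)Q(T)^*=\Sigma^{-1}Q(Z)\,G\,Q(Z)^*(\Sigma^{-1})^*\le I,\qquad Q\in\cQ.
$$
If $r:=\nu(Z)<1$, then
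$$
Q(Z)\big(G_a(P)+\epsilon I\big)Q(Z)^*\le G_a(P)+\epsilon r^2I
\le(1-\kappa)\big(G_a(P)+\epsilon I\big),
$$
where $\kappa:=\epsilon(1-r^2)/(\|G_a(P)\|+\epsilon)>0$. Hence
$\nu(T)^2\le1-\kappa$.
\end{proof}

We can now prove the characterization on which the rest of the paper is based.

\begin{theorem}\label{main}
Let $A,B\in\bD^-(\cH)$ and $c\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A\prec_cB$;
\item[(ii)] there is an intertwiner $L$ from $B$ to $A$ with $\|L\|\le c$;
\item[(iii)] for every $b>c$ there is $P=P^*\in B(\cH)$ such that $G_b(P)$ is a
weight for $(A,B)$;
\item[(iv)] for every $b>c$ there is a positive invertible $Y\in B(\cH)$ such that
$T_{b,Y}(A,B)\in\bD^-(\cH^{(2)})$.
\end{enumerate}
If $A,B\in\bD(\cH)$, then $\bD^-$ can be replaced by $\bD$ in {\rm(iv)}.
\end{theorem}

\begin{proof}
Assume (i). By \eqref{cp} and Arveson's extension theorem, $\phi_A$ and
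$c^2\phi_B-\phi_A$ extend to completely positive maps $\mu_A$ and $\mu$ on $\cC$.
Then $\mu_B:=c^{-2}(\mu_A+\mu)$ extends $\phi_B$, and $c^2\mu_B-\mu_A$ is
completely positive. Let $\pi_A$ and $\pi_B$ be the minimal Stinespring
representations of $\mu_A$ and $\mu_B$, acting on spaces which contain $\cH$. For
$a_k\in\cC$ and $h_k\in\cH$,
$$
\Big\|\sum_k\pi_A(a_k)h_k\Big\|^2=\sum_{k,l}\langle\mu_A(a_l^*a_k)h_k,h_l\rangle
\le c^2\Big\|\sum_k\pi_B(a_k)h_k\Big\|^2.
$$
Hence $L\pi_B(a)h:=\pi_A(a)h$ defines an operator of norm at most $c$. It is an
intertwiner for the dilations $W=\pi_B(\widehat X)$ and $V=\pi_A(\widehat X)$.
This proves (ii).

Assume (ii), and let $b>c$. The operator $L^*L$ commutes with every $W_i$, and so
does the invertible operator $\Theta:=(b^2I-L^*L)^{1/2}$. Let $\cM$ be the closed
span of the vectors $p(W)h$, where $h\in\cH$ and $p$ is a scalar polynomial. Give
$\cM$ the equivalent inner product
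$$
(\xi\,|\,\zeta):=\langle\Theta\xi,\Theta\zeta\rangle
=b^2\langle\xi,\zeta\rangle-\langle L\xi,L\zeta\rangle.
$$
On this Hilbert space the restriction $W'$ of $W$ is a point, because $\Theta$
makes it unitarily equivalent to the restriction of $W$ to the invariant subspace
$\Theta\cM$. Define
$$
\Omega:\cM\to\cH^{(2)},\qquad \Omega\xi:=(b^2P_\cH\xi,\ P_\cH L\xi),
$$
where $P_\cH$ refers to the original inner products. Since
$\Omega p(W)h=(b^2p(B)h,\,p(A)h)$, we have $\Omega W'_i=(B_i\oplus A_i)\Omega$.
Take adjoints with respect to the new inner product and put $G:=\Omega\Omega^*$.
Then
$$
Q(B\oplus A)\,G\,Q(B\oplus A)^*=\Omega\,Q(W')Q(W')^*\,\Omega^*\le G,\qquad Q\in\cQ,
$$
so $G$ is a weight. For $h\in\cH$ and $\xi\in\cM$,
$$
(\xi\,|\,h)=b^2\langle\xi,h\rangle-\langle L\xi,h\rangle=\langle\Omega\xi,(h,-h)\rangle.
$$
Therefore $\Omega^*(h,-h)=h$ and $G(h,-h)=(b^2h,h)$. In terms of the entries of
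$G$, this says that $G_{11}-G_{12}=b^2I$ and $G_{21}-G_{22}=I$. Thus $P:=G_{12}$
is self-adjoint and $G=G_b(P)$, which proves (iii).

Lemma \ref{weight} shows that (iii) implies (iv) and gives the last assertion.
Finally, assume (iv) and let $\re p\ge0$. By \eqref{calc}, the compression of the
positive operator $\re p(T_{b,Y}(A,B))$ to the first copy of $\cH$ is
$(b^2-1)^{-1}\big(b^2\re p(B)-\re p(A)\big)$. Letting $b\to c$, we obtain (i).
\end{proof}

The last step applies to each $b$ separately, so \eqref{new} follows. On the ball
we obtain the following formula.

\begin{corollary}\label{sdp}
Let $A,B\in[B(\cH)^n]_1^-$. Then $A\prec B$ if and only if there are
$\gamma\in\RR$ and $P=P^*\in B(\cH)$ such that
$$
G:=\begin{bmatrix}P+\gamma I&P\\ P&P-I\end{bmatrix}\ge0
\qquad\text{and}\qquad
\sum_{i=1}^n\begin{bmatrix}B_i&0\\0&A_i\end{bmatrix}G
\begin{bmatrix}B_i^*&0\\0&A_i^*\end{bmatrix}\le G.
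$$
In this case $\|L_{B,A}\|^2$ is the infimum of all such $\gamma$.
\end{corollary}

\begin{proof}
Testing $G\ge0$ on $(h,-h)$ gives $\gamma\ge1$. Now apply Lemma \ref{weight} and
Theorem \ref{main}.
\end{proof}

\section{The hyperbolic distance on the Harnack parts of $\bD^-(\cH)$}

In this section we extend \eqref{old}, together with the basic metric properties
of $\delta$ established for the ball in \cite{Po1}. Dilations are no longer
unique, so the formula becomes a minimum.

\begin{theorem}\label{formula}
Two points $A,B\in\bD^-(\cH)$ are Harnack equivalent if and only if there is an
invertible intertwiner $L$ from $B$ to $A$. In this case
$$
\delta(A,B)=\min_L\ \ln\max\{\|L\|,\|L^{-1}\|\},
$$
the minimum being taken over all such $L$. Moreover, $e^{\delta(A,B)}$ is the
infimum of all $c>1$ such that $T_{c,Y}(A,B)$ and $T_{c,Y'}(B,A)$ are points for
some positive invertible $Y$ and $Y'$.
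\end{theorem}

\begin{proof}
The inverse of an intertwiner from $B$ to $A$ is an intertwiner from $A$ to $B$.
So Theorem \ref{main} gives $\delta(A,B)\le\ln\max\{\|L\|,\|L^{-1}\|\}$, and it
also gives the last assertion.

Conversely, let $c:=e^{\delta(A,B)}<\infty$. If $c=1$, then $\phi_A=\phi_B$ by
\eqref{cp}, and we take $L=I$. If $c>1$, extend $c^2\phi_B-\phi_A$ and
$c^2\phi_A-\phi_B$ to completely positive maps $\mu$ and $\mu'$ on $\cC$, and put
$$
\mu_A:=\frac{\mu+c^2\mu'}{c^4-1},\qquad \mu_B:=\frac{c^2\mu+\mu'}{c^4-1}.
$$
These maps extend $\phi_A$ and $\phi_B$. They satisfy $c^2\mu_B-\mu_A=\mu$ and
$c^2\mu_A-\mu_B=\mu'$. Hence the operator $L\pi_B(a)h=\pi_A(a)h$ from the proof of
Theorem \ref{main} is invertible, with $\|L\|\le c$ and $\|L^{-1}\|\le c$.
\end{proof}

Put $\rho(A,B):=\sup_{Q\in\cQ}\|Q(A)-Q(B)\|$. In examples (a) and (c) this is the
norm distance.

\begin{proposition}\label{metric}
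Let $A,B\in\bD^-(\cH)$.
\begin{enumerate}
\item[(i)] If $A\sim B$, then $\|p(A)-p(B)\|\le2\|p\|\tanh\delta(A,B)$ for every
polynomial $p$. In particular, $\rho(A,B)\le2\tanh\delta(A,B)$.
\item[(ii)] If $\rho(A,B)<1-\nu(A)$, then $A\sim B$ and
$\tanh\delta(A,B)\le\rho(A,B)/(1-\nu(A))$.
\item[(iii)] $\delta$ is a complete metric on every Harnack part.
\item[(iv)] $\bD(\cH)$ is a union of Harnack parts, and $\delta$ and $\rho$ define
the same topology on it. If it is $\rho$-connected, it is a single part.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b>\ell(A,B)$. Taking the upper left corner in \eqref{calc}, we get
\begin{equation}\label{corner}
\|b^2p(B)-p(A)\|\le(b^2-1)\|p\|.
\end{equation}
For $b>e^{\delta(A,B)}$ the same holds with $A$ and $B$ interchanged. Subtracting
gives $(b^2+1)\|p(A)-p(B)\|\le2(b^2-1)\|p\|$, which proves (i).

To prove (ii), note that
$$
Q\big(T_{c,I}(A,B)\big)=Q(A)\otimes I_2+\big(Q(B)-Q(A)\big)\otimes
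\frac1{c^2-1}\begin{bmatrix}c^2&c\\-c&-1\end{bmatrix},
$$
and that the last factor has norm $(c^2+1)/(c^2-1)=\coth(\ln c)$. Thus
$T_{c,I}(A,B)$ is a point whenever $\tanh(\ln c)\ge\rho(A,B)/(1-\nu(A))$. Its two
diagonal corners then show that $A\sim_cB$.

The triangle inequality for $\delta$ is clear, and $\delta$ separates points by
(i). Again by (i), a Cauchy sequence $A^{(m)}$ converges in norm in each
coordinate to some point $X$. For fixed $b>1$ we have $A^{(m)}\sim_bA^{(m')}$ for
all large $m,m'$. Letting $m'\to\infty$ gives $A^{(m)}\sim_bX$. This proves (iii).

Finally, \eqref{corner} gives $\nu(B)\le1-(1-\nu(A))/b^2$, so $\bD(\cH)$ is a
union of parts. The rest of (iv) follows from (i) and (ii).
\end{proof}

\section{Schwarz-Pick lemma on closed domains}

In this section $\bD$ and $\bE$ are two domains as in Section 1, $\bS$ stands for
either $\bD$ or $\bD^-$, and $\cE$ is a Hilbert space. A \emph{free map} over $\cH$
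is a pair of maps
$$
F:\bS(\cH)\to\bE^-(\cH\otimes\cE),\qquad F:\bS(\cH^{(2)})\to\bE^-(\cH^{(2)}\otimes\cE)
$$
with the following property: if $X\in\bS(\cH^{(2)})$, $X'\in\bS(\cH)$, and
$\Gamma\in B(\cH^{(2)},\cH)$ satisfy $\Gamma X=X'\Gamma$, then
$(\Gamma\otimes I)F(X)=F(X')(\Gamma\otimes I)$. No continuity is assumed.

\begin{theorem}\label{SP}
Let $A,B\in\bS(\cH)$.
\begin{enumerate}
\item[(i)] Every free map $F$ satisfies $\ell(F(A),F(B))\le\ell(A,B)$. In
particular, $\delta(F(A),F(B))\le\delta(A,B)$.
\item[(ii)] Suppose that $\bE$ is defined by polynomials of degree at most one. If
$F_\lambda$ is a net of free maps such that $F_\lambda(A)\to A'$ and
$F_\lambda(B)\to B'$ in the weak operator topology, in each coordinate, then
$\ell(A',B')\le\ell(A,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b>\ell(A,B)$. By Theorem \ref{main}, there is $Y$ such that
$T:=T_{b,Y}(A,B)\in\bS(\cH^{(2)})$. By \eqref{sim}, the two rows of $\Sigma_{b,Y}$
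intertwine $T$ with $B$ and with $A$, respectively. Hence
$$
(\Sigma_{b,Y}\otimes I)F(T)=\big(F(B)\oplus F(A)\big)(\Sigma_{b,Y}\otimes I),
$$
which means that
$$
T_{b,Y\otimes I}\big(F(A),F(B)\big)=F(T)\in\bE^-(\cH^{(2)}\otimes\cE).
$$
Now \eqref{new} gives (i). The operator $Y$ does not depend on $F$, and the map
$T_{b,Y\otimes I}$ is weakly continuous. In (ii) the sets $\bE^-(\cK)$ are weakly
closed, so $A'$, $B'$, and $T_{b,Y\otimes I}(A',B')$ are points. This proves (ii).
\end{proof}

In particular, $\ell$ and $\delta$ are invariant under every bijection which,
together with its inverse, is a free map.

A \emph{free holomorphic function} on the open ball with coefficients in $B(\cE)$
is a series $\sum_{k\geq0}\sum_{|\alpha|=k}X_\alpha\otimes C_{(\alpha)}$, indexed
by the words $\alpha$ in $n$ letters, which converges in norm at every strict row
contraction. Such functions respect intertwinings.

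\begin{corollary}\label{closed}
Let $F=(F_1,\dots,F_m)$ be a tuple of free holomorphic functions with coefficients
in $B(\cE)$ such that $F(X)$ is a row contraction for all
$X\in[B(\cH^{(2)})^n]_1$. Let $A,B\in[B(\cH)^n]_1^-$ with $A\prec B$, and let
$(A',B')$ be any weak operator cluster point of $(F(rA),F(rB))$ as $r\to1$. Then
$A'\prec B'$ and
$$
\|L_{B',A'}\|\le\|L_{B,A}\|.
$$
If $A\sim B$, then $A'\sim B'$ and $\delta(A',B')\le\delta(A,B)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{SP}(ii) to the free maps $X\mapsto F(rX)$ on the closed ball.
\end{proof}

Cluster points always exist, by weak compactness. For $d\times d$ matrices,
contractivity is needed only on $2d\times2d$ matrices. The corollary is not a
formal consequence of the result on the open ball, because $\prec_c$ is not
weakly closed; see the end of Section 4.

At scalar points even freeness can be dropped. The next statement removes the
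multiplier hypothesis from \cite[Theorem 6.2]{Po2}. For single contractions and
the disc it is due to Suciu \cite{Su3}, and it needs only the classical Harnack
inequality.

\begin{proposition}\label{hol}
Let $\cU$ be a domain in a complex Banach space, with Carath\'eodory
pseudodistance $c_\cU$. If $f:\cU\to\bD^-(\cH)$ has holomorphic coordinates, then
$\delta(f(x),f(y))\le c_\cU(x,y)$. For the unit ball $\cU=\BB_n$ of $\CC^n$, the
right side equals $\delta(x,y)$.
\end{proposition}

\begin{proof}
Let $\re p\ge0$, let $h$ be a vector, and let $\epsilon>0$. The holomorphic
function $u:=\langle p(f(\cdot))h,h\rangle+\epsilon$ has positive real part. Let
$\varphi$ map the unit disc $\DD$ conformally onto the right half-plane with
$\varphi(0)=u(y)$, and put $\zeta:=\varphi^{-1}(u(x))$. Then
$$
\re u(x)\le\frac{1+|\zeta|}{1-|\zeta|}\re u(y)\le e^{2c_\cU(x,y)}\re u(y).
$$
Let $\epsilon\to0$ and interchange $x$ and $y$. On $\BB_n$, both $c_{\BB_n}$ and
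$\delta$ are the Poincar\'e-Bergman distance (see \cite{Po1}).
\end{proof}

\section{A disconnected Harnack part}

The purpose of this section is to prove the following result and to draw its
consequences for the open ball. Connectedness and diameters always refer to
$\delta$.

\begin{theorem}\label{disc}
Let $n\ge1$ and let $\cH$ be separable and infinite dimensional. There is
$A\in[B(\cH)^n]_1^-$ whose Harnack part $\Delta$ is not convex, and such that
every $\delta$-ball centered at $A$ meets continuum many connected components of
$\Delta$.
\end{theorem}

We work with $n=1$ until the last step. For a contraction $T$ put
$D_T:=(I-T^*T)^{1/2}$ and $K(z,T):=\re\,[(I+zT)(I-zT)^{-1}]$, $z\in\DD$. Then
\begin{equation}\label{Kg}
\langle K(z,T)x,x\rangle=\|g\|^2-\|zTg\|^2\qquad\text{if }x=(I-zT)g.
\end{equation}
We use two known facts. First (\cite[Proposition 2.1]{Po2}), $T\prec_cT'$ if and
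only if $K(z,T)\le c^2K(z,T')$ for all $z\in\DD$. In particular, $T\prec_cT'$
implies $T^*\prec_cT'^*$. Second (cf.\ \cite{AST}), $T\prec_cT'$ implies
\begin{equation}\label{Z}
\|(T-T')h\|^2+\|D_Th\|^2\le c^2\|D_{T'}h\|^2,\qquad h\in\cH.
\end{equation}
Indeed, if $V$ and $V'$ are the minimal isometric dilations, then $L_{T',T}$ maps
$V'h-T'h$ to $Vh-T'h$, and \eqref{Z} compares the squared norms of these vectors.

The topological obstruction is an elementary fact about $2\times2$ matrices. Let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, write
$v\cdot\sigma:=\sum v_m\sigma_m$ for $v\in\RR^3$, and let
$\Sph:=\{\omega\cdot\sigma:\ |\omega|=1\}$. The elements of $\Sph$ are
self-adjoint unitaries.

\begin{lemma}\label{pauli}
If $H$ is a self-adjoint $2\times2$ matrix with $\tr(\sigma_3H)=1$, then
$I+(J-\sigma_3)H$ is singular for some $J\in\Sph$.
\end{lemma}

\begin{proof}
Write $H=tI+v\cdot\sigma$, so that $v_3=1/2$. Let $e=(0,0,1)$ and $u:=v-|v|^2e$.
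From $\det(I+XH)=1+\tr(XH)+\det X\det H$ we obtain, for $|\omega|=1$,
$$
f(\omega):=\det\big(I+(\omega\cdot\sigma-\sigma_3)H\big)
=1+2(\omega-e)\cdot u-2t^2(1-\omega_3).
$$
Since $v_3=1/2$, we have $|u|=|v|^2>0$ and $u_3=1/2-|v|^2$. So at $\omega=-u/|u|$
we get $f(\omega)=-2t^2(1-\omega_3)\le0$. As $f(e)=1$, the real continuous
function $f$ has a zero on the sphere.
\end{proof}

We now construct a unitary operator whose compressed resolvent slowly sweeps out
$\Sph$. Consider the entire function
$$
J(w):=\sin w\,\cos(\sqrt2w)\,\sigma_1+\sin w\,\sin(\sqrt2w)\,\sigma_2+\cos w\,\sigma_3.
$$
We have $J(0)=\sigma_3$, and $J(\RR)$ is a dense subset of $\Sph$ by Kronecker's
theorem. Let $a:=\sup\{\|J'(w)\|:\ |\im w|\le1\}$, so that $1\le a<\infty$, and put
$$
\psi(z):=\frac1{2\pi a}\log\frac{1+z}{1-z},\qquad z\in\DD.
$$
Then $|\im\psi|<1/(4a)$, and $\psi$ maps $(-1,1)$ onto $\RR$. Choose integers
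$1\le j_k\le k$, for $k\geq1$, such that $\NN_j:=\{k:\ j_k=j\}$ is infinite for
every $j\ge1$. Set
$$
\epsilon_k:=16^{-k^2},\qquad d_k:=j_k\epsilon_k,\qquad r_k:=(1-d_k^2)^{1/2},\qquad
S_k(z):=\frac{i}{\epsilon_k}\big[J(\epsilon_k\psi(z))-\sigma_3\big].
$$
By the choice of $a$,
\begin{equation}\label{S1}
\Big\|S_k(z)-\frac i{\epsilon_k}\big[J(\epsilon_k\re\psi(z))-\sigma_3\big]\Big\|\le\frac14,
\end{equation}
and
\begin{equation}\label{S2}
\|\re S_k(z)\|\le\frac14,\qquad \|S_k(z)\|\le\min\{3/\epsilon_k,\ a|\psi(z)|\}.
\end{equation}
Thus $I+2S_k$ has positive real part and equals $I$ at $0$. By the theorems of
Herglotz and Naimark, there is a unitary operator $U_k$ on a separable space
$\cH_k\supseteq\cG_k:=\CC^2$ such that the compression of
$(I+zU_k)(I-zU_k)^{-1}$ to $\cG_k$ is $I+2S_k(z)$. Put
$$
\cH:=\bigoplus\cH_k,\qquad \cG:=\bigoplus\cG_k,\qquad U:=\bigoplus U_k,\qquad
S(z):=\bigoplus S_k(z),
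$$
and let $P_k$ be the orthogonal projection onto $\cG_k$.

For a contraction $C$ on $\cG$, let $M_C:=(C\oplus I_{\cG^\perp})U$. Fix
$z\in\DD$, and write $S:=S(z)$ and $y(g):=zP_\cG Ug$. For $g\in\cH$,
\begin{equation}\label{MC}
\begin{split}
(I-zM_C)g&=(I-zU)g+(I-C)y(g),\\
\|g\|^2-\|zM_Cg\|^2&=(1-|z|^2)\|g\|^2+\|D_Cy(g)\|^2.
\end{split}
\end{equation}
For $v\in\cG$ put $g_v:=(I-zU)^{-1}v$. By \eqref{Kg} and \eqref{S2},
\begin{equation}\label{gv}
y(g_v)=Sv,\qquad \tfrac12\|v\|^2\le(1-|z|^2)\|g_v\|^2\le\tfrac32\|v\|^2.
\end{equation}
Hence $(I-zM_C)g_v=[I+(I-C)S]v$. For this vector $x=[I+(I-C)S]v$ we therefore have
\begin{equation}\label{KG}
\tfrac12\|v\|^2\le\langle K(z,M_C)x,x\rangle\le\tfrac32\|v\|^2+\|D_CSv\|^2.
\end{equation}
Every $x\in\cG$ arises in this way. Indeed, if $g=(I-zM_C)^{-1}x$, then
$v:=(I-zU)g$ lies in $\cG$ by \eqref{MC}, and $g=g_v$.

For $N\subseteq\NN$ define
$$
A_N:=M_{C_N},\qquad\text{where}\quad
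C_N|_{\cG_k}:=\begin{cases}r_ke^{i\epsilon_k\sigma_3},&k\in N,\\ r_kI,&k\notin N,\end{cases}
$$
and let $A:=A_\emptyset$.

\begin{lemma}\label{near}
If $N\subseteq\NN_j$, then $\delta(A,A_N)\le4/j$.
\end{lemma}

\begin{proof}
Both operators are direct sums over $k$, so we may work on one space $\cH_k$ with
$k\in N$. We drop the index $k$. Let $C$ and $C'$ be the matrices $rI$ and
$re^{i\epsilon\sigma_3}$, in either order. Then $D_C=D_{C'}=dI$ and
$\|C-C'\|\le\epsilon$.

We claim that $I+(I-C)S$ and $I+S(I-C)$ are within $1/(2j)$ of unitary matrices.
If $C=rI$, they are within $3d^2/\epsilon=3j^2\epsilon$ of $I$. If
$C=re^{i\epsilon\sigma_3}$, then $\|I-C+i\epsilon\sigma_3\|\le2d^2$. By \eqref{S1}
and \eqref{S2}, they are then within $6j^2\epsilon+\epsilon/4$ of $\sigma_3J$ and
$J\sigma_3$, respectively, where $J:=J(\epsilon\re\psi(z))\in\Sph$. Since
$14k^3\le16^{k^2}$, we have $7j^2\epsilon\le1/(2j)$, and the claim follows. It
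applies to $C'$ as well.

Given $h\in\cH_k$, put
$$
v:=[I+(I-C')S]^{-1}(C'-C)y(h),\qquad g:=h+g_v.
$$
Then $\|v\|\le2\epsilon\|y(h)\|=(2/j)\,d\|y(h)\|$. From \eqref{MC} and \eqref{gv}
we obtain
$$
(I-zM_{C'})g=(I-zM_C)h,\qquad [I+S(I-C')]\,y(g)=[I+S(I-C)]\,y(h).
$$
The second identity and the claim give $\|y(g)\|\le(1+2/j)\|y(h)\|$, while
\eqref{gv} gives
$$
(1-|z|^2)^{1/2}\|g\|\le(1-|z|^2)^{1/2}\|h\|+\sqrt{3/2}\,(2/j)\,d\|y(h)\|.
$$
Since $2\sqrt{5/2}\le4$, the triangle inequality in $\RR^2$ yields
$$
(1-|z|^2)\|g\|^2+d^2\|y(g)\|^2\le(1+4/j)^2\big[(1-|z|^2)\|h\|^2+d^2\|y(h)\|^2\big].
$$
By \eqref{Kg} and \eqref{MC}, this says that $K(z,M_{C'})\le(1+4/j)^2K(z,M_C)$.
The lemma follows, because $C$ and $C'$ can be interchanged.
\end{proof}

To separate the points $A_N$, define for $M\in B(\cH)$
$$
H_k(M):=\epsilon_k^{-1}\im\big(P_kMU^*|_{\cG_k}\big),\qquad
\tau_k(M):=\tr\big(\sigma_3H_k(M)\big).
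$$
Each $\tau_k$ is real-linear and norm continuous. We have $\tau_k(A_N)=0$ for
$k\notin N$. For $k\in N$ we have $\tau_k(A_N)=2r_k\epsilon_k^{-1}\sin\epsilon_k$,
a number which exceeds $1$ and tends to $2$. The next lemma shows that no element
of the Harnack part of $A$ can stay halfway between these values. It applies to
all such elements, whether or not they are block diagonal.

\begin{lemma}\label{gap}
For every $j\ge1$ and $c\ge1$ there are $\beta>0$ and $k_0$ such that
$$
|\tau_k(M)-1|\ge\beta\qquad\text{whenever } M\sim_cA,\ k\in\NN_j,\text{ and }k\ge k_0.
$$
\end{lemma}

\begin{proof}
Let $M\sim_cA$ and $k\in\NN_j$. The operators $UD_AU^*$ and $D_{A^*}$ vanish on
$\cG^\perp$ and equal $d_lI$ on $\cG_l$. By \eqref{Z}, the contraction $MU^*$ is
the identity on $\cG^\perp$. Hence $\cG^\perp$ reduces it, and $M=M_C$ for some
contraction $C$. Put $\Lambda:=I-C$. Applying \eqref{Z} to $M,A$ and to their
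adjoints, and using $1-r_l\le d_l$, we get
\begin{equation}\label{Lam}
\|D_CP_l\|\le cd_l,\qquad\|\Lambda P_l\|\le2cd_l,\qquad\|P_l\Lambda\|\le2cd_l
\qquad(l\geq1).
\end{equation}
Since $2\re\Lambda=D_C^2+\Lambda^*\Lambda$, it follows that
\begin{equation}\label{Hk}
\big\|P_k\Lambda^*|_{\cG_k}-i\epsilon_kH_k(M)\big\|\le3c^2d_k^2,\qquad
\|H_k(M)\|\le2cj.
\end{equation}

Let $u\in\cG_k$ and $z\in\DD$. Choose $v\in\cG$ and $v'\in\cG_k$ such that
$$
u=(I+\Lambda S)v=\big(I+(1-r_k)S_k(z)\big)v'.
$$
Then $\|v'\|\le2\|u\|$, by the claim in the proof of Lemma \ref{near}. Using
\eqref{KG} for $M$ and for $A$, together with \eqref{S2}, we obtain
$$
\tfrac12\|v\|^2\le\langle K(z,M)u,u\rangle\le c^2\langle K(z,A)u,u\rangle
\le c^2\big(\tfrac32+9j^2\big)\|v'\|^2\le42c^2j^2\|u\|^2.
$$
So $\|v\|\le10cj\|u\|$. Since $\|u\|^2=\langle v,u+S^*\Lambda^*u\rangle$, we
conclude that
\begin{equation}\label{below}
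\|u\|\le10cj\,\|u+S(z)^*\Lambda^*u\|,\qquad u\in\cG_k,\ z\in\DD.
\end{equation}

Fix $w\in\RR$, and choose $z\in(-1,1)$ with $\epsilon_k\psi(z)=w$. Then
$S_k(z)^*=-i\epsilon_k^{-1}(J(w)-\sigma_3)$. By \eqref{Hk}, the $\cG_k$-component
of $u+S(z)^*\Lambda^*u$ differs from $u+(J(w)-\sigma_3)H_k(M)u$ by at most
$6c^2j^2\epsilon_k\|u\|$. For $l\ne k$, the $\cG_l$-component is
$S_l(z)^*P_l\Lambda^*u$. By \eqref{Lam}, $\|P_l\Lambda^*P_k\|\le2c\min\{d_k,d_l\}$.
By \eqref{S2}, $\|S_l(z)\|\le\min\{3/\epsilon_l,\,a|w|/\epsilon_k\}$. So the norms
of these components add up to at most
$$
\Big(6cj\sum_{l<k}\frac{\epsilon_k}{\epsilon_l}
+2ac|w|\sum_{l>k}\frac{l\epsilon_l}{\epsilon_k}\Big)\|u\|,
$$
and the coefficient tends to $0$ as $k\to\infty$. Therefore \eqref{below} gives
\begin{equation}\label{limit}
\|u\|\le10cj\,\big\|u+(J(w)-\sigma_3)H_k(M)u\big\|+o(1)\|u\|,\qquad u\in\CC^2,
\end{equation}
as $k\to\infty$ in $\NN_j$, where the $o(1)$ depends on $w,c,j$ but not on $M$.

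If the lemma were false, there would be $k_m\to\infty$ in $\NN_j$ and
$M_m\sim_cA$ with $\tau_{k_m}(M_m)\to1$. By \eqref{Hk}, we may assume that
$H_{k_m}(M_m)$ converges to a self-adjoint matrix $H$. Then $\tr(\sigma_3H)=1$. By
\eqref{limit} and the density of $J(\RR)$ in $\Sph$,
$$
\|u\|\le10cj\,\|u+(J-\sigma_3)Hu\|,\qquad u\in\CC^2,\ J\in\Sph.
$$
This contradicts Lemma \ref{pauli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $\Delta$ be the Harnack part of $A$, and fix $j$. For $M\in\Delta$ put
$$
N(M):=\{k\in\NN_j:\ \tau_k(M)>1\}.
$$
Suppose that $M\sim_cA$ and $M'\sim_bM$. Three applications of \eqref{Z} give
$$
\|(M'-M)h\|^2\le b^2\|D_Mh\|^2-\|D_{M'}h\|^2\le(b^2-b^{-2})\|D_Mh\|^2
\le(b^2-b^{-2})c^2\|D_Ah\|^2.
$$
Taking $h\in U^*\cG_k$, we deduce that
$$
|\tau_k(M')-\tau_k(M)|\le2cj\,(b^2-b^{-2})^{1/2},\qquad k\in\NN_j.
$$
When $b$ is close to $1$, the right side is smaller than the constant $\beta$ of
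Lemma \ref{gap}. Then $N(M')$ and $N(M)$ differ by a finite set. Thus the class of
$N(M)$ modulo finite sets is locally constant on $\Delta$, and hence constant on
each component.

For $N\subseteq\NN_j$ we have $N(A_N)=N$, and $\delta(A,A_N)\le4/j$ by Lemma
\ref{near}. There are continuum many subsets of $\NN_j$ modulo finite sets, and
$j$ is arbitrary. This proves the assertion on components. The midpoint $M$ of $A$
and $A_{\NN_j}$ satisfies $\tau_k(M)\to1$ along $\NN_j$, so $M\notin\Delta$ by
Lemma \ref{gap}. Hence $\Delta$ is not convex.

For $n\ge2$, take $(A,0,\dots,0)$. The linear maps $X\mapsto(X,0,\dots,0)$ and
$(X_1,\dots,X_n)\mapsto X_1$ do not increase $\delta$, by Theorem \ref{SP}, and the
second is a left inverse of the first. So both conclusions carry over.
\end{proof}

The open ball is connected, but the same obstruction appears there in
quantitative form.

\begin{corollary}\label{length}
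Let $n\ge1$ and $\eta,R>0$, and let $\cH$ be separable and infinite dimensional.
There are $X,X'\in[B(\cH)^n]_1$ with $\delta(X,X')<\eta$ which lie in no connected
subset of $[B(\cH)^n]_1$ of diameter at most $R$. The same is true for some finite
dimensional $\cH$, depending on $\eta$ and $R$.

In particular, for separable infinite dimensional $\cH$, the metric $\delta$ on
$[B(\cH)^n]_1$ is not bi-Lipschitz equivalent to any length metric.
\end{corollary}

\begin{proof}
As above, it suffices to treat $n=1$. Take $j>4/\eta$ and $c:=e^R$. Fix $k\in\NN_j$
with $k\ge k_0$, where $k_0$ is given by Lemma \ref{gap}, and put $B:=A_{\{k\}}$.
For $0<r<1$ we have $\delta(rA,rB)<\eta$, by Lemma \ref{near} and Theorem
\ref{SP}. We show that $X=rA$ and $X'=rB$ work when $r$ is close to $1$.

Otherwise, there is a sequence $t_m\to1$ such that $t_mA$ and $t_mB$ lie in a
connected set of diameter at most $R$. The function $\tau_k$ is
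$\delta$-continuous by Proposition \ref{metric}, and for large $m$ we have
$\tau_k(t_mA)=0$ and $\tau_k(t_mB)>1$. So there are $M_m\sim_ct_mA$ with
$\tau_k(M_m)=1$. Put $E_m:=M_m-t_mA$. By \eqref{Z}, for every orthogonal
projection $\Pi$,
$$
\|E_m-\Pi E_m\Pi\|\le c\|D_{t_mA}(I-\Pi)\|+c\|D_{t_mA^*}(I-\Pi)\|.
$$
The two defect operators converge in norm to the compact operators $D_A$ and
$D_{A^*}$. Taking $\Pi$ of finite rank, we see that the bounded sequence $E_m$ is
relatively compact in norm. A norm cluster point $M$ of $M_m$ satisfies $M\sim_cA$
and $\tau_k(M)=1$, contrary to Lemma \ref{gap}.

To obtain matrices, choose $X=rA$ and $X'=rB$ as above for $\eta$ and $R+1$. By the
Weyl--von Neumann theorem, there are finite rank projections $\Pi_m\to I$ strongly
with $\|\Pi_mU-U\Pi_m\|\to0$. Let $X_m,X'_m$ be the compressions of $X,X'$ to the
range of $\Pi_m$, and let $Z_m$ be the compression of $X$ to its kernel. Since
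$X-rU$ and $X'-X$ are compact,
$$
X_m\oplus Z_m\to X,\qquad X'_m\oplus Z_m\to X'
$$
in norm. By Proposition \ref{metric}, the line segments joining these operators to
their limits are connected, and their diameters tend to $0$. The map
$M\mapsto M\oplus Z_m$ is isometric for $\delta$. Hence, for large $m$, we have
$\delta(X_m,X'_m)<\eta$, and a connected set of diameter at most $R$ containing
$X_m$ and $X_m'$ would produce one of diameter at most $R+1$ containing $X$ and
$X'$. So $X_m$ and $X_m'$ have the required property.

Finally, if $\delta$ were bi-Lipschitz equivalent to a length metric, any two
points at distance less than $1$ would lie on a path of uniformly bounded
diameter.
\end{proof}

We close with three remarks on the sharpness of these results. In the first two,
$B\sim A$ is chosen so that the midpoint $M$ of $A$ and $B$ is not equivalent to
$A$.

First, the operator $Y$ cannot be removed from Theorem \ref{main}, even at the
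cost of a larger constant. If $T_{c,I}(A,B)$ were a contraction, then so would be
$$
T_{c,I}(A,M)=\tfrac12\big(T_{c,I}(A,B)+A\oplus A\big),
$$
and its diagonal corners would give $M\sim_cA$.

Second, $\prec_c$ is not weakly closed. Let $\Pi_m$ be projections on $\ell^2$
which converge weakly to $\frac12I$. The operators
$A\otimes(I-\Pi_m)+B\otimes\Pi_m$ stay at distance $\delta(A,B)$ from $A\otimes I$,
but their weak limit $M\otimes I$ is not equivalent to $A\otimes I$.

Third, the defect operator of our contraction $A$ belongs to every Schatten class,
but no example can have a defect operator of finite rank. More generally, suppose
that $D_T$ has closed range. Then $T=V\oplus T_0$, where $V$ maps $\ker D_T$
unitarily onto $\ker D_{T^*}$ and $\|T_0\|<1$. By \eqref{Z}, every element of the
Harnack part of $T$ has the form $V\oplus M_0$ with $\|M_0\|<1$. Proposition
\ref{hol}, applied to $M_0\mapsto V\oplus M_0$, shows that all these operators
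belong to the part and that the part is connected. It is clearly convex.

\end{document}
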